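\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vv}{\mathfrak{v}}
\DeclareMathOperator{\tc}{\mathsf{TC}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Topological complexity of semidirect products]
{Topological complexity of iterated semidirect products of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20E05, 20F28, 20J06, 55M30}
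\keywords{almost-direct product, poly-free group, topological complexity}

\begin{abstract}
We show that an iterated semidirect product of $\ell$ nonabelian finitely generated free groups has $r$-th topological complexity $r\ell$, whatever the actions. For an almost-direct product $G$ of $\ell$ free groups of arbitrary ranks, $m$ of them cyclic, we prove that $\tc_r(G)=r\ell-\rank Z(G)$ for all $r>m$. This range is optimal. For smaller $r$ we give upper and lower bounds, and show that every value between them occurs.
\end{abstract}

\maketitle

\section{Iterated semidirect products of free groups}\label{sec:intro}

A group $G$ is \emph{poly-free} of length $\ell$ if it has a subnormal series whose $\ell$ factors are nontrivial finitely generated free groups. We write $k$ for the number of nonabelian factors and $m$ for the number of cyclic ones, so $\ell=k+m$. Since an extension with free quotient splits, iterating the mapping torus construction gives a finite $K(G,1)$ of dimension $\ell=\cd G$. The basic examples are the iterated semidirect products
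\[
G=F_{n_\ell}\rtimes\bigl(F_{n_{\ell-1}}\rtimes(\cdots\rtimes F_{n_1})\bigr).
\]
Such a group is an \emph{almost-direct product} if each factor acts trivially on the abelianizations of the later ones.

\begin{example}\label{ex:raag}
Let $0\le t\le d$. For $J\subset\{0,\dots,d\}$, put $K_J=\{x_i\mid i\notin J\}\cup\{y_i\mid i\in J\}$. Let $G(d,t)$ be the right-angled Artin group of the union of the complete graphs on the $d+2$ sets $K_J$ with
\[
J=\emptyset,\qquad J=\{0,\dots,i\}\quad(0\le i\le t),\qquad J=\{i\}\quad(t<i\le d).
\]
Each of these sets other than $K_\emptyset$ arises from an earlier one by exchanging some $x_i$ for a new vertex $y_i$. So every clique lies in one of them, and $G(d,t)$ is a tree of groups with vertex groups $\Z^{K_J}\cong\Z^{d+1}$ and edge groups $\Z^d$.

Map $G(d,t)$ onto $\Z^{d+1}/\Z(1,\dots,1)\cong\Z^d$ by sending $x_i$ and $y_i$ to the $i$-th basis vector. This map is an isomorphism on each edge group. By Bass--Serre theory, its kernel is freely generated by the elements $z_J=\prod_{v\in K_J}v$. The centralizer of each $z_J$ maps onto $\Z^d$, so $\Z^d$ acts trivially on the abelianization of the kernel. Thus $G(d,t)=F_{d+2}\rtimes\Z^d$ is an almost-direct product with $d$ cyclic factors. Its center is trivial, since no vertex is adjacent to all the others.
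\end{example}

The effect of cyclic factors will be measured as follows. A \emph{tower} is a sequence of epimorphisms
\begin{equation}\label{eq:tower}
G=G_k\to G_{k-1}\to\cdots\to G_0=\Z^m
\end{equation}
whose kernels $F^{(j)}=\ker(G_j\to G_{j-1})$ are nonabelian finitely generated free groups. Let $Z_j$ be the center of $G_j$. Since $F^{(j)}$ has trivial center, $Z_j$ embeds in $Z_{j-1}$, and
\begin{equation}\label{eq:center}
Z_j=\ker\bigl(Z_{j-1}\to\Out(F^{(j)})\bigr).
\end{equation}
Indeed, an element of this kernel has a lift $c$ which centralizes $F^{(j)}$, and each commutator $[c,g]$ then lies in the center of $F^{(j)}$. So we regard the centers as a chain $\Z^m=Z_0\supset Z_1\supset\dots\supset Z_k=Z(G)$, and set
\[
d_j=\rank Z_{j-1}-\rank Z_j,\qquad z=\rank Z(G)=m-(d_1+\dots+d_k).
\]

Every almost-direct product determines a tower. We have $H_1(G;\Z)=\bigoplus_i H_1(F_{n_i};\Z)$. Let $G\to\Z^m$ be the projection to the summands with $n_i=1$, and let $N$ be its kernel. Intersecting $N$ with the kernels of the projections $G\to F_{n_i}\rtimes\cdots\rtimes F_{n_1}$ gives a chain of normal subgroups of $G$, whose nontrivial factors are the nonabelian $F_{n_i}$. In the resulting tower, $G_j$ acts trivially on $H_1(F^{(j)};\Z)$.

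Our subject is the topological complexity $\tc(G)=\tc_2(G)$ of Farber \cite{Fa}, together with its higher analogues $\tc_r(G)$, $r\ge2$, due to Rudyak \cite{Ru}. We normalize these to vanish on the trivial group, so our values are one less than those of \cite{Co}. In that paper, Cohen determined the cohomology ring of an almost-direct product $G$, and deduced \cite[Thm.~4.2]{Co} that
\begin{equation}\label{eq:cohen}
\tc(G\times\Z^m)=2\ell+m\qquad\text{if $n_i\ge2$ for all $i$.}
\end{equation}
His argument requires that the actions on homology be trivial, and that the cyclic factors split off as a direct factor. The result has recently been applied to strictly supersolvable toric arrangements by Bibby, Cohen, and Delucchi \cite{BCD}.

Several general estimates have appeared since. Grant, Lupton, and Oprea \cite{GLO}, and Farber and Oprea \cite{FO} for $r>2$, bound $\tc_r(G)$ below by the dimension of any subgroup of $G^r$ that meets all conjugates of the diagonal trivially. Extending work of Farber and Mescher \cite{FM}, Espinosa Baro, Farber, Mescher, and Oprea \cite{EFMO} prove that $\tc_r(G)\ge r\cd G-\max_{g\ne1}\cd C_G(g)$ when $G$ has a finite classifying space. The maximal value $r\cd G$ is attained by noncyclic torsion-free hyperbolic groups (Dranishnikov \cite{Dr}, Hughes and Li \cite{HL}), and for $r=2$ by certain toral relatively hyperbolic groups (Li \cite{Li}). These last results rely on centralizers being small, whereas centralizers in a poly-free group often have dimension $\ell$. For right-angled Artin groups there is a complete answer \cite{CP,GGY}. A different invariant of semidirect products, the sectional category of the inclusion of the acting group, is studied by Ogrinec and Pave\v{s}i\'c \cite{OP}.

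We address each of the two hypotheses behind \eqref{eq:cohen}. Theorem \ref{thm:polyfree} shows that the homological one is superfluous:
\[
\tc_r(G\times\Z^m)=r\ell+(r-1)m
\]
for all $r\ge2$ and every poly-free group $G$ with $\ell$ factors, all nonabelian. Theorem \ref{thm:main} treats an arbitrary almost-direct product $G$, with no restriction on the ranks. It states that
\begin{equation}\label{eq:main}
r\ell-z-\sum_{j=1}^k\max(0,\,d_j-r+1)\ \le\ \tc_r(G)\ \le\ r\ell-z.
\end{equation}
In particular, $\tc_r(G)=r\cd G-\rank Z(G)$ whenever $r>\max_j d_j$, and so whenever $r>m$. One would like this formula to hold for all $r$, but it does not. By Theorem \ref{thm:sharp}, for every $r$, $z$, and $d_1,\dots,d_k$, each integer allowed by \eqref{eq:main} occurs. So \eqref{eq:main} is all that can be said in terms of these invariants, and we give no formula for an individual group when $r\le\max_jd_j$. The lower bound holds for every tower, and yields $\tc_r(F_n\rtimes_\varphi\Z)=2r$ for all $n\ge2$ and all $\varphi$ of infinite order in $\Out(F_n)$.

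These results cannot be read off from the cohomology ring, see Example \ref{ex:ring}. We use twisted coefficients instead. Section \ref{sec:canonical} contains a vanishing theorem which accounts for the nonabelian factors. Sections \ref{sec:periodic} and \ref{sec:fiber} deal with the cyclic ones, and the theorems above are assembled in Section \ref{sec:tc}.

\section{Canonical classes}\label{sec:canonical}

Fix $r\ge2$, and write $\Delta=\Delta(G)$ for the diagonal subgroup of $G^r$. All modules are over rational group rings, and tensor products carry the diagonal action. This section is devoted to the following theorem, and to a means of using it in group extensions.

\begin{theorem}\label{thm:vanishing}
Let $G$ be poly-free, with $k$ nonabelian and $m$ cyclic factors. For every $\Delta$-module $W$, we have $H^i(G^r;\Ind_\Delta^{G^r}W)=0$ for all $i<rk+(r-1)m$.
\end{theorem}

We refer to Brown \cite{Br} for group cohomology. If $N$ has a finite classifying space, $H^*(N;-)$ commutes with direct sums. So if $N$ is also normal in $\Pi$, and $N\le M\le\Pi$, then
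\begin{equation}\label{eq:ind}
H^q(N;\Ind_M^\Pi W)\cong\Ind_{M/N}^{\Pi/N}H^q(N;W).
\end{equation}
We also use the identity $(\Ind_M^\Pi W)\otimes V\cong\Ind_M^\Pi(W\otimes V)$, and the fact that
\begin{equation}\label{eq:torus}
H^i(\Z^n;\Ind_1^{\Z^n}W)=0\qquad\text{for $i<n$.}
\end{equation}

\begin{lemma}\label{lem:D}
Let $F$ be a nonabelian finitely generated free group, and let $D=H^1(F;\Q F)$. Then $(D\otimes W)^F=0$ for every $F$-module $W$.
\end{lemma}

\begin{proof}
The module $D$ is the space of locally constant functions on the boundary $\partial F$, modulo constants. A nonzero invariant tensor lies in $U\otimes W$ for a smallest subspace $U\subset D$, and $U$ is nonzero, finite-dimensional, and invariant. The functions representing elements of $U$ determine an $F$-invariant partition of $\partial F$ into finitely many clopen sets, at least two in number. A subgroup of finite index preserves each of them. This is impossible, since such a subgroup acts minimally on $\partial F$.
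\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
First let $G$ be free, and put $N=1\times G^{r-1}$. Then $G^r=N\rtimes\Delta$, and $\Ind_\Delta^{G^r}W=\Q N\otimes W$ is a free $N$-module. Its $N$-cohomology is concentrated in degree $r-1$, where it is $H^1(G;\Q G)^{\otimes(r-1)}\otimes W$, with $G^r/N\cong G$ acting diagonally. The Hochschild--Serre spectral sequence gives the result for $G=\Z$. If $G$ is nonabelian, Lemma \ref{lem:D} gives vanishing in degree $r-1$ as well.

In general, let $N$ be the first proper term of the subnormal series, and let $Q=G/N$. Put $M=N^r\Delta$. The restriction of $\Ind_\Delta^MW$ to $N^r$ is $\Ind_{\Delta(N)}^{N^r}W$, and $M/N^r=\Delta(Q)$. By \eqref{eq:ind}, the spectral sequence for $N^r\le G^r$ has
\[
E_2^{p,q}=H^p\Bigl(Q^r;\ \Ind_{\Delta(Q)}^{Q^r}H^q\bigl(N^r;\Ind_{\Delta(N)}^{N^r}W\bigr)\Bigr).
\]
By induction on the length, this vanishes unless $p$ and $q$ are at least the stated bounds for $Q$ and $N$. These two bounds add up to the one for $G$.
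\end{proof}

Let $\Pi$ be a group and $S$ a nonempty $\Pi$-set. The augmentation sequence $0\to I\to\Q S\to\Q\to0$ defines the \emph{canonical class} $\vv\in H^1(\Pi;I)$. This class goes back to Berstein and Schwarz, and in the setting of motion planning to Costa and Farber \cite{CF}; see also \cite{BCE,EFMO}. We need a form of the condition $\vv^n\ne0$ which behaves well in extensions.

\begin{definition}
The pair $(\Pi,S)$ is \emph{$n$-persistent} if, for every $\Pi$-module $V$ and every nonzero $\xi\in V^\Pi=H^0(\Pi;V)$, the product $\vv^n\xi\in H^n(\Pi;I^{\otimes n}\otimes V)$ is nonzero.
\end{definition}

The first lemma below is the Bockstein argument of \cite{FM,EFMO}.

\begin{lemma}\label{lem:bockstein}
If $H^i(\Pi;\Q S\otimes W)=0$ for all $i<n$ and all $\Pi$-modules $W$, then $(\Pi,S)$ is $n$-persistent.
\end{lemma}

\begin{proof}
Multiplication by $\vv$ is the connecting homomorphism of the sequence $0\to I\otimes W\to\Q S\otimes W\to W\to0$. So it is injective on $H^i(\Pi;W)$ for $i<n$. Apply this with $W=I^{\otimes i}\otimes V$ for $i=0,\dots,n-1$.
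\end{proof}

\begin{lemma}\label{lem:extension}
Let $1\to N\to\Pi\to\bar\Pi\to1$ be exact, where $N$ has a finite classifying space and $\cd N\le b$. Let $S\to\bar S$ be an equivariant map from a $\Pi$-set to a $\bar\Pi$-set. If $(\bar\Pi,\bar S)$ is $a$-persistent and $(N,S)$ is $b$-persistent, then $(\Pi,S)$ is $(a+b)$-persistent.
\end{lemma}

\begin{proof}
Let $0\ne\xi\in V^\Pi$, and let $\bar\vv\in H^1(\bar\Pi;\bar I)$ be the canonical class of $\bar S$. The coefficient map $I\to\bar I$ takes $\vv$ to the inflation of $\bar\vv$. So it suffices to show that $\bar\vv^a\cdot\vv^b\xi\ne0$.

The restriction $\eta$ of $\vv^b\xi$ to $N$ is a nonzero $\bar\Pi$-invariant element of $V'=H^b(N;I^{\otimes b}\otimes V)$. Since $\cd N\le b$, the top row of the Hochschild--Serre spectral sequence provides an edge homomorphism
\[
H^{a+b}(\Pi;\bar I^{\otimes a}\otimes I^{\otimes b}\otimes V)\longrightarrow H^a\bigl(\bar\Pi;H^b(N;\bar I^{\otimes a}\otimes I^{\otimes b}\otimes V)\bigr)=H^a(\bar\Pi;\bar I^{\otimes a}\otimes V').
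\]
By multiplicativity of the spectral sequence, it takes $\bar\vv^a\cdot\vv^b\xi$ to $\pm\bar\vv^a\eta$. This is nonzero by the persistence of $(\bar\Pi,\bar S)$.
\end{proof}

\section{Periodic elements}\label{sec:periodic}

In this section and the next, $G$ is a group with a nonabelian finitely generated free normal subgroup $F$. We are given a central subgroup $A\cong\Z^d$ of $G/F$ which maps injectively to $\Out(F)$, and $E\le G$ denotes its preimage. For a finite subset $Y\subset G$, let
\[
A(Y)\subset A\otimes\Q
\]
be the subspace spanned by the image in $A$ of the centralizer $C_E(Y)$. Write $A(u)$ for $A(\{u\})$. Since $A$ is central, $A(gYg^{-1})=A(Y)$ for all $g\in G$. We prove three facts about these subspaces.

\begin{theorem}\label{thm:periodic}
Assume that $d\ge1$.
\begin{enumerate}
\item Let $Y_1,\dots,Y_s$ be nonempty finite subsets of $G$. Let $L$ be the simplicial complex of those nonempty $J\subset\{1,\dots,s\}$ for which $A\bigl(\bigcup_{i\in J}Y_i\bigr)\ne0$. Then $H_q(L;\Q)=0$ for all $q\ge d$.
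\item For $u\in F$ and $p\neq0$, we have $A(u^p)=A(u)$. If $u,w\in F$ do not commute and $|p|,|q|\ge7$, then $A(u^pw^q)\subset A(u)\cap A(w)$.
\item There are infinitely many $F$-conjugacy classes of elements $u\in F$ such that $u$ is not a proper power and $A(u)=0$.
\end{enumerate}
\end{theorem}

Let $T$ be the Cayley tree of $F$ for a fixed basis, and let $\|u\|$ denote the translation length of $u\in F$. The elementary geometry of axes used below may be found in \cite{CM}.

Let $t\in E$ be a lift of $a\in A$, and regard $Y$ as a tuple. The tuples $t^nYt^{-n}$ and $t^{n'}Yt^{-n'}$ are conjugate under $F$ if and only if some element of $Ft^{n'-n}$ centralizes $Y$. This gives a dichotomy:
\begin{itemize}
\item[$(*)$] The tuples $t^nYt^{-n}$, $n\ge0$, lie in finitely many $F$-conjugacy classes if $a\in A(Y)$, and in pairwise distinct classes if $a\notin A(Y)$.
\end{itemize}
Since $F$ has finitely many conjugacy classes of each length, for $u\in F$ we obtain
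\begin{equation}\label{eq:bounded}
a\in A(u)\iff\sup_{n\ge0}\|t^nut^{-n}\|<\infty.
\end{equation}

\begin{lemma}\label{lem:subtrees}
Let $X\subset G$ be finite and let $a\in A$. There are subtrees $T_g\subset T$, $g\in X$, possibly empty, such that for every nonempty $Y\subset X$,
\[
a\in A(Y)\iff\bigcap_{g\in Y}T_g\ne\emptyset.
\]
\end{lemma}

\begin{proof}
For a finite set $P\subset G$ and $g\in G$, let $T(g,P)$ be the convex hull in $T$ of $\{x\in F\mid x^{-1}gx\in P\}$. We claim that there is a finite set $P'\subset G$, depending only on $P$, such that
\begin{equation}\label{eq:hull}
y^{-1}gy\in P'\qquad\text{for all $g\in G$ and all vertices $y$ of $T(g,P)$.}
\end{equation}
If $x^{-1}gx=p\in P$, then $T(g,P)=xT(p,P)$. So it is enough to consider the finitely many elements $p\in P$. The set $\{x\in F\mid x^{-1}px\in P\}$ is a finite union of cosets $C_F(p)x$. The group $C_F(p)$ is the fixed subgroup of an automorphism of $F$, and such subgroups are finitely generated by Gersten's theorem \cite{Ge}. Hence $C_F(p)$ has finitely many orbits on the vertices of $T(p,P)$. As $y^{-1}py$ depends only on the orbit of $y$, the claim follows.

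Let $t$ be a lift of $a$. By $(*)$, there is a finite set $P$ with the following property: for each $Y\subset X$ with $a\in A(Y)$ and each $n\ge0$, some $F$-conjugate of $t^nYt^{-n}$ is contained in $P$. Put $T_g^n=T(t^ngt^{-n},P)$. If $a\in A(Y)$, then $\bigcap_{g\in Y}T_g^n\ne\emptyset$ for all $n$. Conversely, if this intersection is nonempty, then by \eqref{eq:hull} some $F$-conjugate of $t^nYt^{-n}$ is contained in $P'$. When $a\notin A(Y)$, this happens for only finitely many $n$, by $(*)$. So we may take $T_g=T_g^n$ for any sufficiently large $n$.
\end{proof}

The next lemma is a quantitative form of Baumslag's observation \cite{Ba} that high powers of noncommuting elements do not cancel.

\begin{lemma}\label{lem:powers}
If $u,w\in F$ do not commute and $|p|,|q|\ge7$, then $\|u^pw^q\|\ge\max(\|u\|,\|w\|)$.
\end{lemma}

\begin{proof}
The axes of two noncommuting elements overlap in length less than the sum of their translation lengths, as otherwise a commutator would fix a vertex. Since $u^pw^q$ is conjugate to $w^qu^p$, we may assume that $\lambda=\|u\|\ge\|w\|$. Let $\alpha$ and $\beta$ be the axes of $u$ and $w$, and let $\pr\colon T\to\alpha$ be the nearest point projection. Then $\pr(\beta)$ has length less than $2\lambda$. So do $\pr(w^q\alpha)$ and $\pr(w^{-q}\alpha)$, since $w^{\pm q}\alpha$ is the axis of a conjugate of $u$ which does not commute with $u$.

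Both of these projections meet $\pr(\beta)$. Indeed, if $\alpha$ meets $\beta$, then so does $w^{\pm q}\alpha$. If not, the geodesic from $\alpha$ to $w^{\pm q}\alpha$ passes through $\beta$. Hence both lie in a segment $\sigma\subset\alpha$ of length less than $6\lambda$.

Put $g=u^pw^q$. Then $\pr(g^{-1}\alpha)=\pr(w^{-q}\alpha)\subset\sigma$ and $\pr(g\alpha)=u^p\pr(w^q\alpha)\subset u^p\sigma$. The segment $[x,y]\subset\alpha$ joining $\sigma$ to $u^p\sigma$ has length greater than $(|p|-6)\lambda\ge\lambda$. Under projection to $[x,y]$, the line $g^{-1}\alpha$ maps to $x$ and the line $g\alpha$ maps to $y$. So $[gx,gy]$ projects to the endpoint $y$ of $[x,y]$, and $[x,y]$ projects to the endpoint $gx$ of $[gx,gy]$. Thus $x,y,gx,gy$ lie in this order on a geodesic. It follows that $x$ is on the axis of $g$, and that $\|g\|\ge d(x,y)>\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
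(1) Write $Y_J=\bigcup_{i\in J}Y_i$. For a nonzero subspace $B\subset A\otimes\Q$, let $L^B$ be the subcomplex of those $J$ with $B\subset A(Y_J)$. Choose $a\in A\cap B$ outside each of the finitely many subspaces $A(Y_J)$ that do not contain $B$. Then $J\in L^B$ if and only if $a\in A(Y_J)$. By Lemma \ref{lem:subtrees}, $L^B$ is the nerve of the subtrees $\bigcap_{g\in Y_i}T_g$, so it is homotopy equivalent to a forest. Hence $H_q(L^B)=0$ for $q\ge1$.

Let $1\le e\le d$. We show that any finite union of complexes $L^B$ with $\dim B>d-e$ has no homology in degrees $q\ge e$. The case $e=d$ gives (1). For $e=1$, the only such $B$ is $A\otimes\Q$. For $e>1$, use induction on $e$ and then on the number of distinct subspaces. Let $B$ be one of least dimension, and let $U$ be the union of the complexes $L^{B'}$ for the remaining subspaces $B'$. Then $U\cap L^B=\bigcup_{B'}L^{B+B'}$, and $\dim(B+B')>\dim B$. So $H_q(U\cap L^B)=0$ for $q\ge e-1$, while $H_q(U)=H_q(L^B)=0$ for $q\ge e$. The Mayer--Vietoris sequence completes the induction.

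(2) The first statement is immediate from \eqref{eq:bounded}. For the second, apply Lemma \ref{lem:powers} to $t^nut^{-n}$ and $t^nwt^{-n}$ for each $n$, and use \eqref{eq:bounded}.

(3) Choose $1\neq u\in F$ with $\dim A(u)$ minimal. By (2), we may assume that $u$ is not a proper power. Then $A(u)\subset A(w)$ for every $w\in F$. This is clear if $w$ is a power of $u$, and otherwise follows from minimality and the inclusion $A(u^7w^7)\subset A(u)\cap A(w)$.

Let $a\in A\cap A(u)$, with lift $t$. By \eqref{eq:bounded}, $\|t^nwt^{-n}\|$ is bounded for each $w\in F$. Let $(y_i)$ be the conjugate by $t^n$ of the chosen basis of $F$. If the axes of $y_i$ and $y_j$ are at distance $\delta>0$, then $\|y_iy_j\|=\|y_i\|+\|y_j\|+2\delta$. So the distances between these axes are bounded independently of $n$. By the Helly property for subtrees, some vertex $x$ lies within a bounded distance of all of them. The words $x^{-1}y_ix$ then have bounded length. Consequently, the powers of $a$ give only finitely many elements of $\Out(F)$, and $a=0$.

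Thus $A(u)=0$. If $t$ lifts any nonzero element of $A$, then by $(*)$ the elements $t^nut^{-n}$, $n\ge0$, represent infinitely many classes of the required kind.
\end{proof}

\section{Fiber products}\label{sec:fiber}

Keep the notation of Section \ref{sec:periodic}, and consider the fiber product
\[
\Pi=\{(g_1,\dots,g_r)\in E^r\mid g_1,\dots,g_r\ \text{have the same image in $A$}\}.
\]
This is an extension $1\to F^r\to\Pi\to A\to1$, so it is poly-free of length $r+d$. It is normal in $G^r$, and $G^r$ acts trivially on $\Pi/F^r=A$. Let $S=G^r/\Delta$. Our aim is to show that the canonical class of $(\Pi,S)$ survives to the top degree.

\begin{theorem}\label{thm:fiber}
If $d<r$, then $(\Pi,S)$ is $(r+d)$-persistent.
\end{theorem}

Let $\Sigma$ be the simplex with vertex set $S$, a variant of the infinite join used in \cite{FGLO,FO}. Let $K\subset\Sigma$ be the subcomplex of those simplices whose pointwise stabilizer in $\Pi$ has nontrivial image in $A$. It is invariant under $G^r$.

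The stabilizer in $\Pi$ of a vertex $h\Delta$ is $h\Delta(E)h^{-1}$, which maps onto $A$. So $\Pi$ and $F^r$ have the same orbits in $S$, and $K$ contains every vertex if $d\ge1$. If $d=0$, then $K$ is empty. For $c\in E$, the element $(c,\dots,c)$ fixes $(y_1,\dots,y_r)\Delta$ if and only if $c$ commutes with every $y_iy_j^{-1}$. Hence
\begin{equation}\label{eq:simplex}
\{\Delta,\,y^1\Delta,\dots,y^p\Delta\}\in K\iff A\bigl(\{y^\nu_i(y^\nu_j)^{-1}\mid 1\le\nu\le p,\ 1\le i,j\le r\}\bigr)\ne0.
\end{equation}

\begin{lemma}\label{lem:links}
Let $d\ge1$. Every full subcomplex of the link of a vertex of $K$ has trivial rational homology in degrees $q\ge d$.
\end{lemma}

\begin{proof}
By $G^r$-invariance, we may take the vertex to be $\Delta$. For finite subcomplexes, the statement is Theorem \ref{thm:periodic}(1), by \eqref{eq:simplex}. The general case follows by passing to the direct limit.
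\end{proof}

As in \cite{GLO,FO}, we shall restrict to a free abelian subgroup which acts freely. Here the subgroup may depend on a finite set of orbits, but must satisfy a stronger condition.

\begin{lemma}\label{lem:lattice}
Let $d\ge1$, and let $S_0\subset S$ be a finite union of $\Pi$-orbits. There is a subgroup $\Lambda\cong\Z^r$ of $F^r$ such that $\{s,\lambda s\}\notin K$ for all $s\in S_0$ and $1\ne\lambda\in\Lambda$. In particular, $\Lambda$ acts freely on $S_0$, and no edge of $K$ joins two points of one $\Lambda$-orbit in $S_0$.
\end{lemma}

\begin{proof}
Since $S_0$ is a finite union of $F^r$-orbits, there is a finite set $X=X^{-1}\subset G$ such that each $s\in S_0$ has the form $h\Delta$ with $h_ih_j^{-1}\in FX$ for all $i,j$. Using Theorem \ref{thm:periodic}(3), successively choose $u_1,\dots,u_r\in F$ which are not proper powers, have $A(u_i)=0$, and are such that $u_i$ is not $F$-conjugate to $gu_j^{\pm1}g^{-1}$ for $i\ne j$ and $g\in X$. Put $\Lambda=\langle u_1^7\rangle\times\dots\times\langle u_r^7\rangle$.

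Let $s=h\Delta$ be as above, and let $\lambda=(u_1^{p_1},\dots,u_r^{p_r})\in\Lambda$ with $p_i\ne0$. Fix $j\ne i$. Writing $w_\nu=h_\nu^{-1}u_\nu h_\nu$, we have
\[
h^{-1}\{s,\lambda s\}=\{\Delta,\ (w_1^{p_1},\dots,w_r^{p_r})\Delta\}.
\]
The elements $w_i,w_j\in F$ are not proper powers, and $w_i\ne w_j^{\pm1}$ by the choice of the $u_\nu$. So they do not commute. Whether or not $p_j=0$, Theorem \ref{thm:periodic}(2) gives $A(w_i^{p_i}w_j^{-p_j})\subset A(w_i)=0$. By \eqref{eq:simplex}, $\{s,\lambda s\}\notin K$.
\end{proof}

We recall some facts about hypercohomology. Let $\Gamma$ have a finite classifying space, and let $P_\bullet$ be a finite free resolution of $\Q$ over $\Q\Gamma$. For a nonnegative chain complex $C_\bullet$ of $\Gamma$-modules, $\HH^0(\Gamma;C_\bullet)$ is the group of homotopy classes of chain maps $P_\bullet\to C_\bullet$. This functor is half exact and commutes with directed unions. By the two hypercohomology spectral sequences, it vanishes if
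\begin{equation}\label{eq:hyper}
H^q(\Gamma;C_q)=0\ \text{ for all $q$,}\qquad\text{or}\qquad H^q(\Gamma;H_q(C_\bullet))=0\ \text{ for all $q$.}
\end{equation}
Write $C_\bullet(L)$ for the oriented rational chain complex of a simplicial complex $L$. If $\Gamma$ acts on $L$, say that $\xi\in V^\Gamma$ is \emph{carried by $L$} if it lies in the image of the map $\HH^0(\Gamma;C_\bullet(L)\otimes V)\to V^\Gamma$ induced by the augmentation. This property passes to subgroups.

\begin{lemma}\label{lem:carried}
Let $n=r+d$ and $\xi\in V^\Pi$. If $\vv^n\xi=0$, then $\xi$ is carried by $K$.
\end{lemma}

\begin{proof}
Put $R_q=\Q S\otimes I^{\otimes q}$ for $0\le q<n$. Splicing augmentation sequences gives an exact sequence
\[
0\to I^{\otimes n}\to R_{n-1}\to\dots\to R_0\to\Q\to0
\]
which represents $\pm\vv^n$. Its differential sends $s\otimes y$ to $y\in I^{\otimes q}\subset R_{q-1}$. Tensor this sequence with $V$, and lift $\xi$ to a map from $P_\bullet$. The last component $P_n\to I^{\otimes n}\otimes V$ represents $\pm\vv^n\xi$, so it is a coboundary. After altering the component in degree $n-1$, we obtain a chain map $P_\bullet\to R_\bullet\otimes V$ covering $\xi$.

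Define $f\colon R_\bullet\to C_\bullet(\Sigma^{(n-1)})$ by $f_0=\mathrm{id}$ and $f_q(s\otimes y)=s*f_{q-1}(y)$, where $s*{}$ is the cone from the vertex $s$. Since $y$ is a reduced cycle, $f$ is an equivariant chain map. So $\xi$ is carried by the skeleton $\Sigma^{(n-1)}$.

It remains to show that $\HH^0(\Pi;C_\bullet(\Sigma^{(n-1)},K^{(n-1)})\otimes V)=0$. Rational oriented chains form a direct summand of ordered chains. So each term of this complex is a summand of a direct sum of modules $\Ind_H^\Pi V$, where $H$ is the pointwise stabilizer of a simplex not in $K$. Such an $H$ lies in $F^r$, and hence in $h\Delta(F)h^{-1}$ for some $h\in G^r$. Conjugation by $h$ is an automorphism of $F^r$. By Theorem \ref{thm:vanishing} and induction in stages, $H^q(F^r;\Ind_H^{F^r}V)=0$ for $q<r$. By \eqref{eq:ind},
\[
H^q(F^r;\Ind_H^\Pi V)=\Ind_1^AH^q(F^r;\Ind_H^{F^r}V).
\]
The Hochschild--Serre spectral sequence and \eqref{eq:torus} now give $H^i(\Pi;\Ind_H^\Pi V)=0$ for $i<r+d=n$. The complex is zero in degrees $\ge n$, so the first criterion in \eqref{eq:hyper} applies.
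\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
Let $\xi\in V^\Pi$ satisfy $\vv^{r+d}\xi=0$. We must show that $\xi=0$. By Lemma \ref{lem:carried}, $\xi$ is carried by $K$. If $d=0$, then $K$ is empty and we are done.

Suppose that $d\ge1$. Then $\xi$ is carried by the full subcomplex of $K$ on a finite union $S_0$ of $\Pi$-orbits. Restrict to the subgroup $\Lambda$ provided by Lemma \ref{lem:lattice}. Over $\Lambda$, the element $\xi$ is carried by the full subcomplex of $K$ on finitely many distinct orbits $\Lambda s_1,\dots,\Lambda s_p\subset S_0$. Let $L_i$ be the full subcomplex on the first $i$ of these orbits, with $L_0=\emptyset$.

By Lemma \ref{lem:lattice}, each simplex of $L_i$ which is not in $L_{i-1}$ has exactly one vertex in the free orbit $\Lambda s_i$. Therefore
\[
H_q(L_i,L_{i-1})\cong\Ind_1^\Lambda\widetilde H_{q-1}\bigl(\operatorname{link}(s_i,L_i)\bigr).
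\]
For $q>d$, this module is zero by Lemma \ref{lem:links}. For $q\le d$, we have $q<r$, and \eqref{eq:torus} applies. In both cases, $H^q(\Lambda;H_q(L_i,L_{i-1})\otimes V)=0$. The second criterion in \eqref{eq:hyper} gives $\HH^0(\Lambda;C_\bullet(L_i,L_{i-1})\otimes V)=0$ for each $i$. By half exactness, $\HH^0(\Lambda;C_\bullet(L_p)\otimes V)=0$, and so $\xi=0$.
\end{proof}

\section{Topological complexity}\label{sec:tc}

For a path-connected CW-complex $X$, the number $\tc_r(X)$ is the least $n$ such that $X^r$ is covered by $n+1$ open sets, over each of which the diagonal map $X\to X^r$ has a homotopy section. It is a homotopy invariant, and we put $\tc_r(G)=\tc_r(K(G,1))$. The following three theorems hold for all $r\ge2$.

\begin{theorem}\label{thm:polyfree}
If $G$ is poly-free, with $k$ nonabelian and $m$ cyclic factors, then
\[
rk+(r-1)m\le\tc_r(G)\le r(k+m).
\]
If $G$ is poly-free of length $\ell$ and all its factors are nonabelian, then $\tc_r(G\times\Z^m)=r\ell+(r-1)m$ for every $m\ge0$.
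\end{theorem}

\begin{theorem}\label{thm:tower}
If $G$ is the top group of a tower \eqref{eq:tower}, then
\[
\tc_r(G)\ge rk+(r-1)m+\sum_{j=1}^k\min(d_j,\,r-1).
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Let $G$ be an almost-direct product of $\ell$ free groups of arbitrary positive ranks, $m$ of them cyclic. Let $z$ and $d_1,\dots,d_k$ be the invariants of its tower. Then
\[
r\ell-z-\sum_{j=1}^k\max(0,\,d_j-r+1)\ \le\ \tc_r(G)\ \le\ r\ell-z.
\]
In particular, $\tc_r(G)=r\ell-\rank Z(G)$ if $r>d_j$ for all $j$. This is the case whenever $r>m$.
\end{theorem}

The upper bounds come from standard properties of $\tc_r$, see \cite{Ru,BGRT}. For finite complexes $X$ and $Y$, and the torus $(S^1)^n$,
\begin{equation}\label{eq:upper}
\begin{gathered}
\tc_r(X)\le r\dim X,\qquad\tc_r(X\times Y)\le\tc_r(X)+\tc_r(Y),\\
\tc_r\bigl((S^1)^n\bigr)=(r-1)n.
\end{gathered}
\end{equation}
For the lower bounds, note that the canonical class $\vv$ of $(G^r,G^r/\Delta)$ restricts to zero on $\Delta$, because $\Delta$ fixes a point. By Schwarz's cup-length estimate with local coefficients \cite{Sch}, $\vv^n\ne0$ implies $\tc_r(G)\ge n$; see \cite[\S\S1--2]{EFMO}. As $\vv$ restricts to the canonical class of any subgroup,
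\begin{equation}\label{eq:lower}
\tc_r(G)\ge n\quad\text{if $(\Pi,G^r/\Delta)$ is $n$-persistent for some $\Pi\le G^r$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:polyfree}]
We have $\Q[G^r/\Delta]\otimes W\cong\Ind_\Delta^{G^r}W$. So the lower bound follows from Theorem \ref{thm:vanishing}, Lemma \ref{lem:bockstein}, and \eqref{eq:lower}. For the second statement, apply this bound to the poly-free group $G\times\Z^m$. The upper bounds in both statements follow from \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Put $e_j=\min(d_j,r-1)$. Choose subgroups $A_j\le Z_{j-1}$ of rank $e_j$ with $A_j\cap Z_j=0$, and let $B_j=A_{j+1}\oplus\dots\oplus A_k\le Z_j$, with $B_k=0$. For $0\le j\le k$, define
\[
\Pi_j=\{(g_1,\dots,g_r)\in G_j^r\mid g_1\ \text{maps into}\ B_0\le\Z^m\}\big/\Delta(B_j).
\]
Since $B_j$ is central in $G_j$, the group $\Pi_j$ acts on $S_j=G_j^r/\Delta(G_j)$. We show by induction that $(\Pi_j,S_j)$ is $w_j$-persistent, where
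\[
w_j=(r-1)m+\sum_{i=1}^j(r+e_i).
\]

The group $\Pi_0\cong\Z^{(r-1)m}$ acts freely on $S_0$, so the case $j=0$ follows from \eqref{eq:torus} and Lemma \ref{lem:bockstein}. For $j\ge1$, the projections $\Pi_j\to\Pi_{j-1}$ and $S_j\to S_{j-1}$ are compatible and surjective. Since $B_{j-1}=A_j\oplus B_j$, the kernel of the former is identified with the preimage $\Pi$ of $\Delta(A_j)\le G_{j-1}^r$ in $G_j^r$. The subgroup $A_j$ is central in $G_{j-1}$, and by \eqref{eq:center} it embeds in $\Out(F^{(j)})$. So $\Pi$ is the fiber product of Section \ref{sec:fiber} for the data $G_j$, $F^{(j)}$, $A_j$. It has dimension $r+e_j$, and since $e_j<r$, Theorem \ref{thm:fiber} shows that $(\Pi,S_j)$ is $(r+e_j)$-persistent. Lemma \ref{lem:extension} completes the induction.

Finally, $\Pi_k$ is a subgroup of $G^r$, so $\tc_r(G)\ge w_k$ by \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
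Since $\ell=k+m$ and $z=m-\sum_jd_j$, the lower bound is that of Theorem \ref{thm:tower}.

By \eqref{eq:center}, each $Z_{j-1}/Z_j$ embeds in $\Out(F^{(j)})$, and its image acts trivially on $H_1(F^{(j)};\Z)$. The kernel of $\Out(F_n)\to\GL(n,\Z)$ is torsion-free, by a theorem of Baumslag and Taylor \cite{BT}. So $\Z^m/Z_k$ is torsion-free, and $Z_k$ has a complement in $\Z^m$. If $G'\le G$ is the preimage of this complement, then $G=G'\times Z(G)$, and $G'$ is poly-free of length $\ell-z$. By \eqref{eq:upper},
\[
\tc_r(G)\le r(\ell-z)+(r-1)z=r\ell-z.
\]
The last assertion holds because $d_j\le m$ for each $j$.
\end{proof}

The next corollary describes exactly which almost-direct products have the topological complexity given by Cohen's formula \eqref{eq:cohen}.

\begin{corollary}\label{cor:split}
Let $G$ be an almost-direct product with $k$ nonabelian and $m$ cyclic factors, and let $N=\ker(G\to\Z^m)$. Then $\tc(G)=2k+m$ if and only if $G=N\times Z(G)$. If $m\le1$, then $\tc_r(G)=r\ell-\rank Z(G)$ for all $r\ge2$.
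\end{corollary}

\begin{proof}
By the preceding proof, $G=N\times Z(G)$ if and only if $z=m$. In that case, $\tc(G)=2k+m$ by Theorem \ref{thm:main}. Otherwise some $d_j$ is positive, and $\tc(G)>2k+m$ by Theorem \ref{thm:tower}. The second statement is a case of Theorem \ref{thm:main}.
\end{proof}

Theorem \ref{thm:main} also gives $\tc_{r+1}(G)-\tc_r(G)=\ell$ for all large $r$. So the series $\sum_{r\ge1}\tc_{r+1}(G)x^r$ has the form $P(x)/(1-x)^2$, with $P$ a polynomial and $P(1)=\cd G$. This answers the rationality question of Farber and Oprea \cite{FO} affirmatively for almost-direct products.

\begin{corollary}\label{cor:fbc}
If $n\ge2$ and $\varphi$ has infinite order in $\Out(F_n)$, then $\tc_r(F_n\rtimes_\varphi\Z)=2r$ for all $r\ge2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:tower} with $k=m=d_1=1$, together with \eqref{eq:upper}.
\end{proof}

The groups of Example \ref{ex:raag} show that neither the bounds nor the range in Theorem \ref{thm:main} can be improved. For $t=0$, their defining graphs were used by Kishimoto and Yamaguchi \cite{KY} to show that the growth of $\tc_r$ may take arbitrarily long to stabilize.

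\begin{theorem}\label{thm:sharp}
Let $r\ge2$ and $z,d_1,\dots,d_k\ge0$ be given, and put $\ell=k+z+\sum_jd_j$. Every integer between the two bounds of Theorem \ref{thm:main} equals $\tc_r(G)$ for some almost-direct product $G$ with these invariants. In particular, for each $r\le m$ there is an almost-direct product with $m$ cyclic factors for which $\tc_r(G)<r\ell-\rank Z(G)$.
\end{theorem}

\begin{proof}
For a right-angled Artin group, $\tc_r$ is the maximum of
\[
|C_1|+\dots+|C_r|-|C_1\cap\dots\cap C_r|
\]
over all $r$-tuples of cliques in the defining graph. This is due to Cohen and Pruidze \cite{CP} for $r=2$, and to Gonz\'alez, Guti\'errez, and Yuzvinsky \cite{GGY} in general; see also \cite{FO}. Enlarging a clique does not decrease this expression, so for $G(d,t)$ we need only consider the cliques $K_J$.

The union of $r$ of the sets $J$ in Example \ref{ex:raag} has at most $t+r$ elements. So the corresponding cliques have at least $\max(0,d+1-t-r)$ of the vertices $x_i$ in common. Their intersection has exactly this size if we take $\{0,\dots,t\}$, as many of the singletons $\{t+1\},\dots,\{d\}$ as possible, and the empty set in any remaining places. Therefore
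\[
\tc_r(G(d,t))=r(d+1)-\max(0,\,d+1-t-r).
\]
As $t$ runs from $0$ to $d$, the last term takes every value from $\max(0,d-r+1)$ down to $0$.

Now let $G=G(d_1,t_1)\times\dots\times G(d_k,t_k)\times\Z^z$. Listing the cyclic factors first exhibits $G$ as an almost-direct product. Since each $G(d_j,t_j)$ has trivial center, the tower of $G$ has the prescribed invariants. The clique formula is additive for direct products, so
\[
\tc_r(G)=r\ell-z-\sum_{j=1}^k\max(0,\,d_j+1-t_j-r).
\]
Varying the $t_j$ gives all the stated values. For the last assertion, take $G=G(m,0)$.
\end{proof}

For instance, $G(2,0)=F_4\rtimes\Z^2$ has dimension $3$ and trivial center, yet $\tc(G(2,0))=5$. Two further examples illustrate the scope of the results.

\begin{example}\label{ex:ring}
Let $\varphi$ be the automorphism of $F_3=\langle x_1,x_2,x_3\rangle$ which fixes $x_1$ and $x_2$ and sends $x_3$ to $x_3[[x_1,x_2],x_2]$. No nonzero power of $\varphi$ is inner, since each is nontrivial and fixes $x_1$ and $x_2$. So the almost-direct product $G=F_3\rtimes_\varphi\Z$ has $\tc(G)=4$. As $\varphi$ is trivial modulo the third term of the lower central series, Cohen's presentation \cite[Prop.~2.4, Thm.~3.1]{Co} gives $H^*(G;\Q)\cong H^*(F_3\times\Z;\Q)$ as rings. But $\tc(F_3\times\Z)=3$. Thus the rational cohomology ring of an almost-direct product does not determine its topological complexity.
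\end{example}

\begin{example}
By work of Bibby and Delucchi \cite{BD}, the complement $M$ of an essential supersolvable toric arrangement in $(\C^\times)^\ell$ is obtained from a point by $\ell$ successive fiber bundles, each with fiber the complement of a nonempty finite set in $\C^\times$. So $M$ is aspherical, and $\pi_1(M)$ is poly-free with nonabelian factors. Theorem \ref{thm:polyfree} gives $\tc_r(M)=r\ell$. For $r=2$, this was shown in \cite[Thm.~4.3.2]{BCD} under the additional hypothesis of strict supersolvability, which makes $\pi_1(M)$ an almost-direct product.
\end{example}

\end{document}
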